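\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Main Result}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\rsw}{\operatorname{rsw}}
\newcommand{\sw}{\operatorname{Sw}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{A short proof of Leal's formula for Swan conductors in transcendental extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset L$ be complete discrete valuation fields of residue characteristic $p>0$, of which only $K$ is required to have perfect residue field. I. Leal computed the Swan conductor over $L$ of a highly ramified character of $K$, and deduced the values of her function $\psi^{\ab}_{L/K}$ at large arguments.

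We give a short proof of these results that treats equal and mixed characteristic together. One Steinberg relation and the projection formula reduce the problem to perfect residue fields, where it becomes a comparison between norm and trace.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discrete valuation field whose residue field is perfect of characteristic $p>0$, and let $\chi\in H^1(K,\Q/\Z)$. For a finite separable extension $L/K$ of ramification index $e$, the classical theory gives $\sw\chi_L=e\sw\chi-d$ once $\sw\chi$ is large. Here $\sw$ is the Swan conductor and $d$ is the wild different.

I. Leal (\cite{leal}) extended this formula to extensions $L/K$ of complete discrete valuation fields which may be transcendental, and in which $L$ may have imperfect residue field. The conductor is then the one defined by K. Kato (\cite{kato}), and $d$ is replaced by the length $\delta=\delta_\tor(L/K)$ of the torsion of $\hat\Omega^1_{\OO_L/\OO_K}(\log)$. With $e_K=v_K(p)$, her hypothesis is
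\begin{equation}\label{eq:leal}
\begin{cases}
\sw\chi>\dfrac{p}{p-1}\,\dfrac{\delta}{e} & \text{in characteristic $p$,}\\[.4cm]
\sw\chi\geq\dfrac{2e_K}{p-1}+\dfrac1e+\left\lceil\dfrac{\delta}{e}\right\rceil & \text{in characteristic $0$.}
\end{cases}
\end{equation}
The purpose of this paper is to give a simpler proof. We put $e_K=\infty$ in characteristic $p$, and
\[
\tau(L/K)=\frac{\delta}{e}+\frac{1}{p-1}\min\left\{\frac{\delta}{e},\,e_K\right\}.
\]

\begin{result}[Theorem \ref{thm:main}]\label{res:swan}
Suppose that $L/K$ is a separable extension of complete discrete valuation fields, with $K$ as above. Every $\chi\in H^1(K,\Q/\Z)$ with $\sw\chi>\tau(L/K)$ satisfies
\[
\sw\chi_L=e(L/K)\sw\chi-\delta_\tor(L/K).
\]
\end{result}

The corresponding statement for Leal's generalized $\psi$-function follows.

\begin{result}[Theorem \ref{thm:psi}]\label{res:psi}
For the same $L/K$ and every real $t>\tau(L/K)$,
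\[
\psi^\ab_{L/K}(t)=e(L/K)t-\delta_\tor(L/K).
\]
\end{result}

Each line of (\ref{eq:leal}) implies $\sw\chi>\tau(L/K)$, so these statements contain the three main results of \cite{leal}. Separability is automatic in characteristic $0$. In characteristic $p$ it is necessary (Remark \ref{rem:sharp}), and Leal includes it when she restates her theorem in \cite{leal2}.

The proof in \cite{leal} uses Artin-Schreier-Witt theory in characteristic $p$. In characteristic $0$ it uses residue maps, class field theory for higher dimensional local fields, and M. Kurihara's exponential map for Milnor $K$-groups. Kato, Leal and T. Saito (\cite{kls}) later improved the theorem as an application of their refined Swan conductor mod $p$, which in mixed characteristic is constructed by higher dimensional class field theory. We claim no priority for the bound $\tau(L/K)$.

We reduce to perfect residue fields. This idea is due to J. Borger (\cite{borger}), who proved that the non-logarithmic form of Kato's conductor is preserved by generic residual perfection. Logarithmic versions appear in \cite{leal2}, in characteristic $p$, and in \cite{kls}. The difficulty in such a reduction is that Kato's refined Swan conductor may vanish over the larger field, and one must then bound the drop of the conductor. In \cite{leal2} and \cite{kls} this is done with a finer invariant. Borger uses a finer invariant in characteristic $p$, and in characteristic $0$ he follows the Bloch-Kato description of graded pieces through the extension.

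Our simplification is Lemma \ref{lem:swan}, which bounds the drop using only Kato's original invariant. It starts from a nonzero symbol $\{A,1-\pi\}$, where $A$ is a Brauer class and $\pi$ is a prime element; this symbol is already computed in \cite{borger}. We write $1-\pi$ as the ratio of two lifts of one element of a $p$-basis. By the projection formula, $A$ survives the adjunction of all $p$-power roots of one of the two lifts, and we never have to compute its image. (For this familiar use of the projection formula in another problem, see \cite{matsukawa}.) Two further ingredients can be found in \cite[\S\S 2.1, 2.2]{kls}: the presentation of differentials by an Eisenstein polynomial, which goes back to \cite{kurihara}, and the truncated exponential. Our comparison of norm and trace is a one-dimensional form of Leal's argument.

Section \ref{sec:perfect} states the facts we take from Kato's theory and treats perfect residue fields. Section \ref{sec:general} carries out the reduction and proves Main Result \ref{res:swan}. Section \ref{sec:psi} deduces Main Result \ref{res:psi}.

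\begin{notation}
All discrete valuation fields have residue characteristic $p>0$, and their extensions respect the valuations. For such a field $E$, the symbols $\OO_E$, $\m_E$, $\pi_E$ and $v_E$ stand for the valuation ring, its maximal ideal, a prime element and the normalized valuation, and $e_E=v_E(p)$. A bar denotes a residue class. The residue fields of $K$ and $L$ are $k$ and $l$, and $k$ is always perfect. Hence $d\log\pi_K$ generates the completed module of logarithmic differentials $\hat\Omega^1_{\OO_K}(\log)$, and
\[
\hat\Omega^1_{\OO_L/\OO_K}(\log)=\hat\Omega^1_{\OO_L}(\log)/\OO_L\,d\log\pi_K .
\]
For an extension $F/E$ of discrete valuation fields and $t\geq0$, we set
\[
\mu_{F/E}(t)=e(F/E)\min\left\{\frac tp,\,\frac{e_E}{p-1}\right\}.
\]
For any field $E$, we use Kato's groups $H^q(E)=\varinjlim_n H^q(E,\Z/n\Z(q-1))$. Thus $H^1(E)=H^1(E,\Q/\Z)$, and $H^2(E)$ is the Brauer group.
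\end{notation}

\section{Swan conductor for perfect residue fields}\label{sec:perfect}

We begin with the background, which does not require perfect residue fields. For $\xi\in H^q(E)$ and $x_i\in E^\times$, the product $\{\xi,x_1,\ldots,x_r\}\in H^{q+r}(E)$ factors through the Milnor $K$-group $K_r(E)$. Every finite extension $F/E$, separable or not, has a corestriction map satisfying the projection formula (\cite[\S 3.2]{kato80})
\begin{equation}\label{eq:proj}
\Cor_{F/E}\{\xi_F,x\}=\{\xi,N_{F/E}(x)\}\qquad(x\in F^\times).
\end{equation}

Now let $E$ be a henselian discrete valuation field with residue field $\kappa$, and let $\pi$ be any prime element. The $\kappa$-vector space $\Omega^1_\kappa(\log)=\kappa\otimes\Omega^1_{\OO_E}(\log)$ has a basis consisting of $d\log\pi$ and the $d\log b$, where $b$ runs through a lift of a $p$-basis of $\kappa$. We use four facts from \cite[\S\S 1, 5, 6]{kato}, which are also reviewed in \cite[\S 2]{borger}.

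\begin{enumerate}
\item[(K1)] There are canonical lifting maps $\iota:H^q(\kappa)\to H^q(E)$, with $\iota\{\xi,\bar u\}=\{\iota\xi,u\}$ for units $u$, and the map
\[
H^q(\kappa)\oplus H^{q-1}(\kappa)\to H^q(E),\qquad(\xi,\xi')\mapsto\iota\xi+\{\iota\xi',\pi\}
\]
is injective. For $a\in\kappa$, we denote by $[a]\in H^1(E)$ the lift of the character defined by $y^p-y=a$.

\item[(K2)] For $\chi\in H^1(E)$, the conductor $\sw\chi$ is the least integer $m\geq0$ such that $\{\chi_{E'},1+\pi^{m+1}\OO_{E'}\}=0$ for all henselian discrete valuation fields $E'\supset E$ in which $\pi$ is prime.

\item[(K3)] If $m=\sw\chi\geq1$, the refined Swan conductor $\rsw\chi$ is a nonzero element of $\m_E^{-m}\otimes\Omega^1_\kappa(\log)$. If $\rsw\chi=\pi^{-m}\sum_i a_i\,d\log y_i$, with $a_i\in\kappa$ and $y_i\in E^\times$, then for $E'$ as in (K2) and $x\in\OO_{E'}$,
\[
\{\chi_{E'},1+\pi^mx\}=\sum_i\{[a_i\bar x],y_i\}.
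\]

\item[(K4)] For any extension $E'/E$ of henselian discrete valuation fields, we have $\sw\chi_{E'}\leq e(E'/E)\sw\chi$. If $\sw\chi\geq1$ and the pullback of $\rsw\chi$ to $E'$ is nonzero, then equality holds and this pullback is $\rsw\chi_{E'}$.
\end{enumerate}

By (K4), a tame extension multiplies conductors by its ramification index. Conductors are unchanged by completion and, when $\kappa$ is perfect, by any extension of ramification index one.

\begin{lemma}\label{lem:units}
Suppose that $\kappa$ is perfect and $H^1(\kappa,\Z/p\Z)\neq0$. Let $\chi\in H^1(E)$ and $n=\sw\chi$. For an ideal $I\subset\m_E$, we have $\{\chi,1+I\}=0$ if and only if $I\subset\m_E^{n+1}$.
\end{lemma}
\begin{proof}
If $I\subset\m_E^{n+1}$, apply (K2). Otherwise $n\geq1$ and $I\supset\m_E^n$. Write $\rsw\chi=\pi^{-n}a\,d\log\pi$ with $a\neq0$, and choose $x\in\OO_E$ with $[a\bar x]\neq0$. Then $\{\chi,1+\pi^nx\}=\{[a\bar x],\pi\}\neq0$ by (K3) and (K1).
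\end{proof}

The next proposition is a form of the classical formula that holds for all characters. This is the form that will pass to imperfect residue fields.

\begin{proposition}\label{prop:perfect}
Let $E$ be a complete discrete valuation field with perfect residue field $\kappa$, and let $F=E(\pi_F)$, where $\pi_F$ is a root of an Eisenstein polynomial $f$ of degree $e$. Put $d=v_F(f'(\pi_F))-e+1$, which is $\infty$ if $F/E$ is inseparable. For $\chi\in H^1(E)$, $n=\sw\chi$ and $\mu=\mu_{F/E}(n)$, we have
\[
\max\{\sw\chi_F,\mu\}=\max\{en-d,\mu\}.
\]
\end{proposition}
\begin{proof}
Replacing $E$ by the completion of $E(T^{1/p^\infty})$ for the Gauss valuation, and keeping $f$, changes none of these numbers. So we may assume that $H^1(\kappa,\Z/p\Z)\neq0$. It suffices to show, for every integer $j>\mu$, that
\begin{equation}\label{eq:equiv}
j>\sw\chi_F\iff j>en-d.
\end{equation}

If $j>e_F/(p-1)$, let $\varepsilon(X)=\exp(X)$. Otherwise $pj>en$, and we let $\varepsilon(X)=\sum_{i<p}X^i/i!$. In both cases $\varepsilon$ maps $\m_F^j$ onto $1+\m_F^j$, and maps the ideal $I=\Tr_{F/E}(\m_F^j)$ onto $1+I$. We claim that
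\begin{equation}\label{eq:norm}
N_{F/E}(\varepsilon(x))\equiv\varepsilon(\Tr_{F/E}x)\pmod{\m_E^{n+1}}\qquad(x\in\m_F^j).
\end{equation}
The two sides are $\prod\varepsilon(x_i)$ and $\varepsilon(\sum x_i)$, where $x_1,\ldots,x_e$ are the roots of the characteristic polynomial of $x$. For the exponential they are equal. For the truncated exponential, their difference is a polynomial in the $x_i$ over $\Z_{(p)}$ with no term of degree less than $p$. Its valuation $v_F$ is therefore at least $pj>en$, which proves the claim.

Since $\kappa$ is perfect, the map in (K1) for $F$ and $q=2$ is bijective (\cite[XII, \S 3]{serre}), and $H^2(\kappa)$ has no $p$-torsion. So every $p$-primary class in $H^2(F)$ has the form $\{\iota\xi,\pi_F\}$ with $\xi\in H^1(\kappa)$. Its corestriction is $\{\iota\xi,N_{F/E}(\pi_F)\}$, and $N_{F/E}(\pi_F)$ is prime in $E$. Thus $\Cor_{F/E}$ is injective on $p$-primary classes, by (K1). These include the classes $\{\chi_F,u\}$ with $u\in1+\m_F$, because $1+\m_F$ is divisible by every integer prime to $p$.

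Using Lemma \ref{lem:units} at both ends, and (\ref{eq:proj}) and (\ref{eq:norm}) in the middle, we get
\[
j>\sw\chi_F\iff\{\chi_F,1+\m_F^j\}=0\iff\{\chi,1+I\}=0\iff I\subset\m_E^{n+1}.
\]
If $F/E$ is separable, its different is generated by $f'(\pi_F)$, so the last condition means $j\geq e(n+1)-v_F(f'(\pi_F))=en-d+1$ (\cite[III, \S\S 3, 6]{serre}). If $F/E$ is inseparable, then $I=0$ and $d=\infty$. In both cases (\ref{eq:equiv}) follows.
\end{proof}

\section{Swan conductor in the general case}\label{sec:general}

In this section $L/K$ is any extension of complete discrete valuation fields with $k$ perfect. Write $e=e(L/K)$ and $\pi=\pi_L$. We put $\delta(L/K)=\delta_\tor(L/K)$ if $L/K$ is separable, and $\delta(L/K)=\infty$ otherwise. We shall construct extensions of $L$ with perfect residue field that compute both $\delta(L/K)$ and the Swan conductor with an error of at most one.

Let $B\subset\OO_L^\times$ be a lift of a $p$-basis of $l$. By Cohen's theorem (\cite[IX, \S 2]{bourbaki}), $B$ lies in a complete local subring $C\subset\OO_L$ with maximal ideal $pC$ and residue field $l$. This subring contains the multiplicative representatives of $k$. The closure of $C[\pi_K]$ is therefore the valuation ring of a complete field $M$ with $K\subset M\subset L$, prime element $\pi_K$ and residue field $l$. We have
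\[
\OO_L=\OO_M[\pi]=\OO_M[X]/(f),\qquad f=X^e-\pi_Kg(X),
\]
where $g=\sum_{i<e}g_iX^i\in\OO_M[X]$ and $g_0$ is a unit.

Adjoin to $L$ a compatible system of $p$-power roots of each element of $B$. The result $L(B^{1/p^\infty})$ is a henselian discrete valuation field with prime element $\pi$, and its residue field is the perfect closure of $l$. Let $L_B$ be its completion, and define $M_B\subset L_B$ in the same way. Then $\pi_K$ is prime in $M_B$, the polynomial $f$ is Eisenstein over $M_B$, and $L_B=M_B(\pi)$. So Proposition \ref{prop:perfect} applies to $L_B/M_B$, with $d$ equal to
\[
d_B=v_L(f'(\pi))-e+1.
\]

\begin{lemma}\label{lem:delta}
Write $\delta=\delta(L/K)$.
\begin{enumerate}
\item[(i)] We have $d_B\geq\delta$ for every $B$, and $d_B\leq\delta+1$ for some $B$.
\item[(ii)] If $L'$ is a finite tame extension of $L$, or the completion of an unramified extension, then $\delta(L'/K)=e(L'/L)\delta$.
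\end{enumerate}
\end{lemma}
\begin{proof}
Fix $B$, and write $\Omega=\hat\Omega^1_{\OO_L/\OO_K}(\log)$. Let $P$ be the completion of the free $\OO_L$-module on $d\log\pi$ and the $d\log b$, $b\in B$. The module $\hat\Omega^1_{\OO_M/\OO_K}$ is the completed free module on the $d\log b$, since $e(M/K)=1$ and $B$ lifts a $p$-basis. Hence $\Omega$ is the quotient of $P$ by the relations $d\log\pi_K=0$ and $df=0$, with $dX$ read as $\pi\,d\log\pi$. As $\pi_K=\pi^e/g(\pi)$, the first is given by the element
\[
\theta=e\,d\log\pi-\frac{1}{g(\pi)}\Big(\pi g'(\pi)\,d\log\pi+\sum_i\pi^i\,dg_i\Big),
\]
and the second by $\pi^e\theta$. Therefore
\[
\Omega=P/\OO_L\theta,\qquad\theta=c\,d\log\pi+\sum_{b\in B}c_b\,d\log b,\qquad c=\pi^{1-e}f'(\pi).
\]
In particular, $d_B=v_L(c)$ is the length of the quotient of $\Omega$ by the closed span of the $d\log b$. We also have
\begin{equation}\label{eq:min}
\delta=\min\big(\{v_L(c)\}\cup\{v_L(c_b):b\in B\}\big).
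\end{equation}
Indeed, if $\theta\neq0$, the right side is the length of the torsion of $P/\OO_L\theta$. Moreover, $\theta=0$ exactly when $L/K$ is inseparable. In characteristic $0$ this holds because $c\neq0$. In characteristic $p$ we have $P=\hat\Omega^1_{\OO_L}(\log)$, in which $d\log\pi_K$ vanishes exactly when $\pi_K\in L^p$.

For (i), the inequality $d_B\geq\delta$ follows from (\ref{eq:min}). Suppose that $d_B>\delta+1$. Then $v_L(c_b)=\delta$ for some $b$. Let $B'$ be obtained from $B$ by replacing $b$ with $b'=b(1-\pi)$. Since $d\log b'=d\log b-\frac{\pi}{1-\pi}\,d\log\pi$, the description of $d_{B'}$ as a length gives
\[
d_{B'}=v_L\Big(c+\frac{\pi c_b}{1-\pi}\Big)=\delta+1.
\]

For (ii), it suffices to treat the unramified case and the case $L'=L(\pi^{1/r})$ with $p\nmid r$. In the first, we replace $M$ by the corresponding extension of $M$, and $B$, $f$ and $\theta$ are unchanged. In the second, we keep $M$ and $B$ and replace $f(X)$ by $f(X^r)$. Then $c$ becomes $rc$ and the $c_b$ are unchanged. In both cases we conclude by (\ref{eq:min}).
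\end{proof}

The same substitution $b\mapsto b(1-\pi)$ controls the Swan conductor.

\begin{lemma}\label{lem:swan}
Let $\chi\in H^1(L)$ and $m=\sw\chi$. We have $\sw\chi_{L_B}\leq m$ for every $B$, and $\sw\chi_{L_B}\geq m-1$ for some $B$.
\end{lemma}
\begin{proof}
The first assertion is part of (K4). For the second we may assume $m\geq2$. Choose any $B$ and write
\[
\rsw\chi=\pi^{-m}\Big(a\,d\log\pi+\sum_{b\in B}a_b\,d\log b\Big).
\]
If $a\neq0$, then $\sw\chi_{L_B}=m$ by (K4). Suppose that $a=0$, and fix $b$ with $a_b\neq0$. Let $E=L((B\setminus\{b\})^{1/p^\infty})$. Its residue field $\kappa$ has $p$-basis $\{\bar b\}$, so (K4) gives $\sw\chi_E=m$ and $\rsw\chi_E=\pi^{-m}a_b\,d\log b$.

Let $E'$ be the henselization of $E(T)$ for the Gauss valuation; its residue field is $\kappa(T)$. Put
\[
w=1-(1-\pi)\pi^{m-1}T,\qquad A=\{\chi_{E'},w\}\in H^2(E').
\]
Then $1-\pi w=(1-\pi)(1+\pi^mT)$. Expanding the Steinberg relation $\{\pi w,1-\pi w\}=0$ and dropping $\{\pi,1-\pi\}=0$, we get $\{w,1-\pi\}=\{1+\pi^mT,\pi w\}$. By (K3),
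\begin{equation}\label{eq:symbol}
\{A,1-\pi\}=\{\chi_{E'},1+\pi^mT,\pi w\}=\{[a_bT],b,\pi w\}.
\end{equation}
This class is nonzero. Since $\pi w$ is a prime element, it suffices by (K1) to show that $\bar b$ is not a norm from the cyclic extension $\kappa(y)/\kappa(T)$ given by $y^p-y=a_bT$. The norm of a rational function $R(y)$ is $\prod_{i=0}^{p-1}R(y+i)$. Its leading coefficient lies in $\kappa^p$, and $\bar b$ does not.

The class (\ref{eq:symbol}) equals $\{A,-b(1-\pi)\}-\{A,-b\}$. So $\{A,-b'\}\neq0$ for $b'=b$ or for $b'=b(1-\pi)$. If $\beta$ is a $p^i$-th root of $b'$, then $E'(\beta)/E'$ has degree $p^i$ and $-\beta$ has norm $-b'$. By (\ref{eq:proj}),
\[
\Cor_{E'(\beta)/E'}\{A_{E'(\beta)},-\beta\}=\{A,-b'\}\neq0.
\]
Thus $A$ is nonzero over each $E'(\beta)$, and hence over the union $E'(b'^{1/p^\infty})$.

Let $B'=(B\setminus\{b\})\cup\{b'\}$. The field $E'(b'^{1/p^\infty})$ is a henselian extension of $L(B'^{1/p^\infty})$ in which $\pi$ is prime, and $w\equiv1\pmod{\pi^{m-1}}$. By (K2), the conductor of $\chi$ over $L(B'^{1/p^\infty})$ is at least $m-1$. The same holds over the completion $L_{B'}$.
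\end{proof}

A tame extension now removes the error.

\begin{theorem}\label{thm:main}
Let $L/K$ be an extension of complete discrete valuation fields with $k$ perfect. For every $\chi\in H^1(K)$, with $n=\sw\chi$ and $\mu=\mu_{L/K}(n)$, we have
\begin{equation}\label{eq:main}
\max\{\sw\chi_L,\mu\}=\max\{e(L/K)n-\delta(L/K),\mu\}.
\end{equation}
In particular, if $L/K$ is separable and $\sw\chi>\tau(L/K)$, then
\[
\sw\chi_L=e(L/K)\sw\chi-\delta_\tor(L/K).
\]
\end{theorem}
\begin{proof}
For every $B$ we have $e(M_B/K)=1$, so $\sw\chi_{M_B}=n$ and $\mu_{L_B/M_B}(n)=\mu$. Proposition \ref{prop:perfect} gives
\[
\max\{\sw\chi_{L_B},\mu\}=\max\{en-d_B,\mu\}.
\]
Let $S$ be the supremum of this number over all $B$. The left side of (\ref{eq:main}) lies in $[S,S+1]$ by Lemma \ref{lem:swan}, and the right side does by Lemma \ref{lem:delta}(i). So the two sides differ by at most one, for every $L$.

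Replacing $L$ by $L(\pi^{1/r})$, with $p\nmid r$, multiplies both sides by $r$, by (K4) and Lemma \ref{lem:delta}(ii). Hence they differ by at most $1/r$ for all such $r$, and (\ref{eq:main}) follows.

Finally, for separable $L/K$ the definitions give
\begin{equation}\label{eq:tau}
t>\tau(L/K)\iff et-\delta(L/K)>\mu_{L/K}(t).
\end{equation}
Taking $t=n$ gives the last assertion.
\end{proof}

\begin{remark}\label{rem:sharp}
Separability cannot be dropped from the last assertion. If $L/K$ is inseparable, then $\theta=0$, so $\delta_\tor(L/K)=0$, while (\ref{eq:main}) gives $\sw\chi_L\leq en/p$. The formula then fails for every $\chi$ with $n>0$.

The inequality must also be strict. Let $\chi$ have order $p$ and conductor $n>0$, and let $L$ be the cyclic extension it defines. Then $\delta(L/K)=(p-1)n\leq pe_K$ and $\tau(L/K)=n$. The formula would give $\sw\chi_L=n$, whereas $\chi_L=0$.
\end{remark}

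\section{The generalized $\psi$-function}\label{sec:psi}

We recall the definition from \cite[\S 5]{leal}, starting with $k$ algebraically closed. Let $s,t\in\Z_{(p)}$ be non-negative. Call $s$ admissible for $t$ if
\[
\sw\chi\leq e(K'/K)t\implies\sw\chi_{LK'}\leq e(LK'/L)s
\]
for all $\chi\in H^1(K')$ and all finite tame extensions $K'/K$ for which both bounds are integers. Then $\psi^\ab_{L/K}(t)$ is the infimum of the admissible $s$. For real $t\geq0$, it is the supremum of the values at the $t'\in\Z_{(p)}$ with $0\leq t'\leq t$. For general perfect $k$, the function is that of $\widehat{LK_{\mathrm{ur}}}/\widehat{K_{\mathrm{ur}}}$, where $K_{\mathrm{ur}}$ is the maximal unramified extension of $K$.

\begin{theorem}\label{thm:psi}
Let $L/K$ be a separable extension of complete discrete valuation fields with $k$ perfect. For every real $t>\tau(L/K)$,
\[
\psi^\ab_{L/K}(t)=e(L/K)t-\delta_\tor(L/K).
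\]
\end{theorem}
\begin{proof}
A tame extension of $K$, or a completed unramified one, does not change the submodule generated by $d\log\pi_K$. By Lemma \ref{lem:delta}(ii), we may therefore assume that $k$ is algebraically closed. For the same reason, if $K'/K$ is finite and tame and $L'=LK'$, then $\delta(L'/K')=e(L'/L)\delta(L/K)$. So the continuous nondecreasing function
\[
h_{L/K}(t)=\max\{e(L/K)t-\delta(L/K),\,\mu_{L/K}(t)\}
\]
satisfies $h_{L'/K'}(e(K'/K)t)=e(L'/L)h_{L/K}(t)$.

Let $t\in\Z_{(p)}$, $t\geq0$. By Theorem \ref{thm:main} for $L'/K'$, every $\chi\in H^1(K')$ with $\sw\chi\leq e(K'/K)t$ has $\sw\chi_{L'}\leq e(L'/L)h_{L/K}(t)$. Hence every $s\geq h_{L/K}(t)$ in $\Z_{(p)}$ is admissible, and $\psi^\ab_{L/K}(t)\leq h_{L/K}(t)$.

Suppose also that $t>\tau(L/K)$, and let $s$ be admissible. Take $K'=K(\pi_K^{1/r})$, with $p\nmid r$ and $r$ so divisible that $rt$ and $e(L'/L)s$ are integers. Since the residue field is algebraically closed, every positive integer is the Swan conductor of a character of $K'$ (\cite{serre61}). Choose $\chi$ with $\sw\chi=rt$. By (\ref{eq:main}) and (\ref{eq:tau}), $\sw\chi_{L'}=e(L'/L)h_{L/K}(t)$, so $s\geq h_{L/K}(t)$. Thus $\psi^\ab_{L/K}(t)=h_{L/K}(t)$.

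Taking suprema extends this equality to all real $t>\tau(L/K)$, and (\ref{eq:tau}) gives the result.
\end{proof}

\end{document}
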